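\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qal}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
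\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\covol}{covol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Unlikely intersections with CM fibers]{Unlikely intersections with the CM fibers of an abelian scheme: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an irreducible curve $\cC$ in a non-isotrivial abelian scheme over a curve, everything being defined over $\Qal$. Ferrigno showed that $\cC$ meets the proper algebraic subgroups of the CM fibers in a finite set, provided it lies in no fiber and, after any finite base change, in no proper flat subgroup scheme. We give a short proof. To each point of the intersection we attach one rational subspace, which records both the complex multiplication and the subgroup, and whose height is bounded by one application of a period theorem. A monodromy argument shows that few points carry such a subspace. No estimate for endomorphisms or for heights of CM period matrices is needed, and constant sections require no separate reduction.
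\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cA\to S$ is an abelian scheme of relative dimension $g\geq1$ whose base is a smooth irreducible curve, and $\cC$ is an irreducible curve in $\cA$. All three are defined over $\Qal\subseteq\C$, and $\cA_s$ is the fiber above $s\in S(\C)$. A subgroup scheme of $\cA$ is \emph{flat} when each of its irreducible components dominates $S$. A \emph{finite base change} is the pull-back along a finite surjective morphism $S'\to S$ of smooth irreducible curves, and $\cA$ is \emph{isotrivial} when some finite base change makes it constant.

The Zilber--Pink conjecture predicts that a sufficiently general $\cC$ has only finitely many points on special subvarieties of $\cA$ of codimension at least $2$. Barroero and Capuano \cite{BC20} proved this for flat subgroup schemes, building on work of Habegger and Pila \cite{HP16} in the constant case; see \cite{BCGT26} for higher dimensions. The proper algebraic subgroups of the fibers with complex multiplication (CM) form a second class of special subvarieties. Barroero \cite{Bar19} dealt with them in fibered powers of elliptic schemes, and Ferrigno in general. Our purpose is to give a simpler proof of Ferrigno's result.

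\begin{theorem}[{\cite[Theorem 1.1]{Fer26}}]\label{thm:main}
Suppose that $\cA$ is not isotrivial, that $\cC$ dominates $S$, and that no finite base change puts an irreducible component of the preimage of $\cC$ inside a proper flat subgroup scheme. Then only finitely many points of $\cC(\C)$ belong to a proper algebraic subgroup of a CM fiber.
\end{theorem}

We know of no other written proof. A proof of the Zilber--Pink conjecture for all mixed Shimura varieties has been announced, but according to \cite{ZP26} it has not been made public.

Like \cite{Fer26}, we use the strategy of Pila and Zannier \cite{PZ08}. The objects counted in \cite{Fer26} are a CM period matrix and an endomorphism killing the point, and much of the work there goes into constructing a small such endomorphism and bounding the heights of both objects. We count something else. Let $z$ be a logarithm of a point of $\cA_s$, let $\omega_1,\dots,\omega_{2g}$ be a basis of the periods, and consider
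\[
\text{the smallest abelian subvariety of $\cA_s^{2g+1}$ whose Lie algebra contains }(z,\omega_1,\dots,\omega_{2g}).
\]
Its homology is a rational subspace $W$ of a fixed real vector space. Complex multiplication becomes a commutativity condition on $W$, and membership in a proper subgroup becomes a non-inclusion (Lemma \ref{lem:adapted}). The period theorem of Bosser and Gaudron \cite{BG19} bounds the height of $W$ directly (Lemma \ref{lem:heightW}). This makes unnecessary the construction of small endomorphisms, the matrix estimates for them, the bounds for canonical heights under endomorphisms, and the bounds for heights of CM period matrices.

The second simplification is geometric. In \cite{Fer26} one first splits off a constant section, so that an Ax-type theorem of Dill and Gao applies, and this section is then carried through the rest of the argument. We work instead with the space $N$ of translations in the algebraic monodromy group of $z$. Two properties of $N$ suffice (Section \ref{sec:monodromy}), and they hold whether or not there is a constant part.

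The bounds of Tsimerman, the isogeny theorem, and the o-minimal theorems of Peterzil--Starchenko and Habegger--Pila are used here as they are in \cite{Fer26}, and Lemma \ref{lem:heights} follows the argument of Sections 8 and 9 of that paper. Placing a period basis in the Lie algebra of a power is an idea from the isogeny estimates of Masser and W\"ustholz \cite{MW93}, and rational points of Grassmannians were counted for unlikely intersections in \cite{CMPZ16}. Section \ref{sec:monodromy} adapts ideas of Andr\'e \cite{And92}, together with the Manin--Shafarevich proof of the theorem of the kernel (see \cite[Appendix J]{BP10}). The appendix, which is not used in the rest of the paper, gives a short proof of the second theorem of \cite{Fer26}.

\subsubsection*{Notation}
We write $a\ll b$ for $a\leq cb$ and, when $b\geq1$, $a\prec b$ for $a\leq cb^c$. The constant $c\geq1$ depends only on the dimension in Section \ref{sec:prelim}, and only on the fixed data afterwards. The imaginary unit is $\ii$.

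\section{Preliminaries}\label{sec:prelim}

\subsection{Abelian varieties and their periods}
We refer to \cite{BL04} for the following facts. For $\tau$ in the Siegel upper half space $\HH_g$, let $\Pi_\tau=(\tau,\one_g)$, with columns $\omega_1,\dots,\omega_{2g}$. Then $A_\tau=\C^g/\Pi_\tau\Z^{2g}$ is principally polarized, and the polarization gives $\C^g$ the norm $\nm{w}^2=\overline{w}^{\,t}(\operatorname{Im}\tau)^{-1}w$. Define the real matrix $J_\tau$ by $\Pi_\tau J_\tau=\ii\,\Pi_\tau$. It satisfies $J_\tau^2=-\one_{2g}$, and $\tau\mapsto J_\tau$ is injective, real analytic and semialgebraic.

Endomorphisms of $A_\tau$ are the integer matrices commuting with $J_\tau$. Through $\Pi_\tau$, the Lie algebras of the abelian subvarieties of $A_\tau^n$ correspond to the subspaces of $\Mat_{2g\times n}(\R)$ that are defined over $\Q$ and stable under left multiplication by $J_\tau$. An abelian subvariety $B$ of a polarized abelian variety, with period lattice $\Omega_B$, has degree
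\begin{equation}\label{eq:covol}
\deg B=(\dim B)!\,\covol(\Omega_B),
\end{equation}
where the covolume is taken for the norm of the polarization.

We say that $A_\tau$ has CM if $\End(A_\tau)\otimes\Q$ contains a commutative semisimple algebra of dimension $2g$. By Poincar\'e reducibility, a point lies in a proper algebraic subgroup exactly when a non-zero endomorphism kills it.

\subsection{The universal family}\label{sec:moduli}
Let $\mathfrak{A}_g\to\A_g$ be the universal principally polarized abelian variety with symplectic level-$3$ structure. There is a holomorphic covering map $u:\HH_g\times\C^g\to\mathfrak{A}_g(\C)$ such that $u(\tau,\cdot)$ identifies $A_\tau$ with a fiber. Let $\mathfrak{F}_g$ be Siegel's fundamental domain for $\Sp_{2g}(\Z)$. Choose a finite union $\mathfrak{F}$ of $\Sp_{2g}(\Z)$-translates of $\mathfrak{F}_g$ that maps onto $\A_g(\C)$. Then $u$ is surjective on
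\[
\mathcal{F}=\{(\tau,z):\tau\in\mathfrak{F},\ z\in\Pi_\tau[0,1)^{2g}\}.
\]

\subsection{Heights}
Let $A$ be an abelian variety over a number field $K\subseteq\C$ of degree $d$, and let $h_F(A)$ be its stable Faltings height. In (H1)--(H3), $A$ is principally polarized by a symmetric line bundle, with N\'eron--Tate height $\hh$. We need only the following weak forms of the quoted results.
\begin{enumerate}[label=(H\arabic*)]
\item \emph{Period theorem for logarithms} (the main theorem of \cite{BG19}). Let $w\in\Lie A(\C)$ be non-zero, with $\exp w=P\in A(K)$. The smallest abelian subvariety whose Lie algebra contains $w$ has degree $\prec\max\{d,h_F(A),\hh(P),\nm{w}\}$.
\item \emph{Matrix lemma} \cite[Th\'eor\`eme 1.1]{GR14a}. Every non-zero period $\omega$ of $A(\C)$ satisfies $\nm{\omega}^{-2}\ll d\max\{1,h_F(A)\}$.
\item \emph{Comparison of heights} (\cite[\S3]{Fal83}; see also \cite[Corollary 1.3]{Paz12}). Fix an ample Weil height $h$ on the Satake compactification of the coarse moduli space. Then $h([A])\ll\max\{1,h_F(A)\}$.
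\item \emph{Isogeny theorem} (\cite{MW93}, \cite[Th\'eor\`eme 1.4]{GR14b}). If $A'$ is $K$-isogenous to $A$, there is an isogeny $\varphi:A\to A'$ with $\deg\varphi\prec\max\{d,h_F(A)\}$. Moreover $h_F(A')\leq h_F(A)+\frac12\log\deg\varphi$ by \cite[Lemma 5]{Fal83}.
\item \emph{Tsimerman's bounds} \cite[Corollary 3.3 and Theorem 4.2]{Tsi18}. If $A(\C)$ is simple and its endomorphism ring is the maximal order of a CM field $E$ of degree $2\dim A$, then $h_F(A)\prec|\mathrm{Disc}(E)|\prec d$.
\end{enumerate}

\section{Reduction to a section}

\begin{theorem}\label{thm:section}
Suppose that $S$ is affine, that $\cA$ has a symplectic level-$3$ structure and a principal polarization given by a symmetric line bundle, and that the moduli map $S\to\A_g$ is non-constant. Let $\sigma:S\to\cA$ be a section, defined over $\Qal$, whose multiples are Zariski dense in $\cA$. Let $\cE$ be the set of $s\in S(\C)$ such that $\cA_s$ has CM and a non-zero endomorphism of $\cA_s$ kills $\sigma(s)$. Then $\cE$ is finite.
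\end{theorem}

\begin{proposition}\label{prop:reduction}
Theorem \ref{thm:main} follows from Theorem \ref{thm:section}.
\end{proposition}

\begin{proof}
Let $S'$ be the normalization of $S$ in a finite extension $K$ of $\Qal(\cC)$. The generic point of $\cC$ defines a section of $\cA\times_SS'$. Its image is a component of the preimage of $\cC$ and maps onto $\cC$. The Zariski closure of its multiples is a flat subgroup scheme, so by hypothesis it is all of $\cA\times_SS'$.

For $K$ large enough, $\cA_K$ has an isogeny onto an abelian variety $A'$ with a polarization and a level structure as in Theorem \ref{thm:section}. These data spread out over a dense affine open subset of $S'$, and passing to this subset discards finitely many points of $\cC$. Let $\sigma$ be the image of the section. Isogenies preserve CM, proper algebraic subgroups and the density of the multiples. Finally, if the moduli map were constant, then $A'$ would be constant over $\overline{K}$. So would $\cA_{\overline{K}}$, which is a quotient of $A'_{\overline K}$ by a finite group, and $\cA$ would be isotrivial.
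\end{proof}

From now on we are in the setting of Theorem \ref{thm:section}. Let $k$ be a number field over which all the data are defined, including the level structure. CM points of $\A_g$ are algebraic and the moduli map is non-constant, so $\cE\subseteq S(\Qal)$. The set $\cE$ is stable under $\mathrm{Gal}(\Qal/k)$.

\section{O-minimality and definable sets}

\emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an,exp}}$. We use the following case of the counting theorem of Habegger and Pila.

\begin{proposition}[{\cite[Corollary 7.2]{HP16}}]\label{prop:HP}
Let $Z\subseteq\R^m\times\R^n$ be definable and let $\eps>0$. There is $c>0$ with the following property. Suppose that, for some $T\geq1$, more than $cT^\eps$ points $x\in\R^n$ satisfy $(y,x)\in Z$ for some $y\in\Q^m$ whose coordinates have height at most $T$. Then $Z$ contains a real analytic path $(y(t),x(t))$, $0<t<1$, with $y$ semialgebraic and $x$ non-constant.
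\end{proposition}

Let $\iota:\cA\to\mathfrak{A}_g$ be the natural map, and put
\[
\wS=\{(s,\tau,z)\in S(\C)\times\HH_g\times\C^g:u(\tau,z)=\iota(\sigma(s))\},\qquad \cZ=\wS\cap(S(\C)\times\mathcal{F}).
\]
The Riemann surface $\wS$ is a covering of $S(\C)$, possibly disconnected. The function $\tau$ is non-constant on each of its components, because the moduli map is non-constant. A point $x=(s,\tau,z)\in\wS$ identifies $\cA_s$ with $A_\tau$, and $z$ is a logarithm of $\sigma(s)$. The set $\cZ$ maps onto $S(\C)$. It is definable, since $u|_{\mathcal{F}}$ is definable by \cite[Theorem 1.2]{PS13}.

\section{Monodromy of the logarithm}\label{sec:monodromy}

In this section we work over $\C$. The spaces
\[
V_s=H_1(\cA_s,\Q),\qquad \wV_s=\{(w,n)\in\Lie\cA_s\times\Z:\exp w=n\sigma(s)\}\otimes\Q
\]
form local systems on $S(\C)$, with an exact sequence $0\to V\to\wV\xrightarrow{\nu}\Q\to0$. As the homology of the $1$-motive $[\Z\to\cA_s]$, the space $\wV_s$ has a mixed Hodge structure, in which $V_s$ is a Hodge substructure. We use three classical results.
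\begin{enumerate}[label=(M\arabic*)]
\item The local system $V$ is semisimple. If an endomorphism of $V$ respects the Hodge structure of every $V_s$, a positive multiple of it comes from an endomorphism of $\cA$ \cite[4.2.6 and 4.4.3]{Del71}.
\item \emph{Theorem of the fixed part.} The monodromy invariants in $\Hom(\wV_s,V_s)$ form a mixed Hodge substructure (\cite[\S4]{SZ85}; see \cite{And92} for its application to $1$-motives).
\item \emph{Lang--N\'eron theorem} \cite{LN59}. There are a complex abelian variety $A_0$ and a homomorphism $\psi:A_0\times S\to\cA$ such that $\cA(S)/\psi(A_0(\C))$ is finitely generated.
\end{enumerate}

Let $G_s\subseteq\GL(\wV_s)$ be the Zariski closure of the monodromy group. An element of $G_s(\Q)$ acting trivially on $V_s$ is a translation $t_v:y\mapsto y+\nu(y)v$ with $v\in V_s$. The vectors $v$ that occur form a subspace $N_s\subseteq V_s$, and these subspaces form a local system $N$.

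\begin{lemma}\label{lem:kill}
An endomorphism $f$ of $\cA_s$ that kills both $\sigma(s)$ and $N_s$ is zero.
\end{lemma}

\begin{proof}
We first show that every fiber of $N$ is a Hodge substructure. The quotient of $G_s$ by its translations acts faithfully and semisimply on $V_s$, so it is reductive. It also acts on $\wV_s/N_s$. Hence
\begin{equation}\label{eq:split}
\wV/N\cong V/N\oplus\Q
\end{equation}
as local systems. Let $I$ be the space of morphisms of local systems $\wV\to V$. Its elements commute with each $t_v\in G_s(\Q)$, so they vanish on $N$. Conversely, $V/N$ embeds in $V$ by semisimplicity, so \eqref{eq:split} gives an element of $I$ whose kernel meets $V$ exactly in $N$. Thus $N_s$ is the kernel of the evaluation map $V_s\to\Hom(I,V_s)$. By (M2) this is a morphism of mixed Hodge structures, which proves the claim.

Let $p$ be the projector of $V$ with kernel $N$ that is orthogonal for the polarization. By (M1), a positive multiple $mp$ comes from an endomorphism $e$ of $\cA$. By \eqref{eq:split}, some positive multiple of $\sigma$ has a logarithm that is single-valued modulo $N$. After replacing $m$ by a multiple, the section $e\sigma$ therefore has a single-valued holomorphic logarithm $\lambda$ on $S(\C)$. For each $r\geq1$, $\exp(\lambda/r)$ is a holomorphic section of the finite \'etale cover $[r]^{-1}(e\sigma)\to S$, so it is algebraic. Hence $e\sigma$ is divisible by every $r$ in $\cA(S)$, and (M3) gives $e\sigma=\psi(b,\cdot)$ for some $b\in A_0(\C)$.

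As $f$ kills $N_s$, we have $fe_s=mf$. So $f\psi_s(b)=mf\sigma(s)=0$, that is, $b$ lies in the algebraic subgroup $B=\ker(f\psi_s)$ of $A_0$. The closed set $e^{-1}(\psi(B\times S))$ then contains all multiples of $\sigma$, and so equals $\cA$. Above $s$ this says that $e_s(\cA_s)\subseteq\psi_s(B)\subseteq\ker f$. Therefore $mf=fe_s=0$.
\end{proof}

A point $x=(s,\tau,z)\in\wS$ gives the basis $(z,1),(\omega_1,0),\dots,(\omega_{2g},0)$ of $\wV_s$, and this basis is flat as $x$ varies. In it, $N_s$ becomes a subspace $N_x\subseteq\Q^{2g}$, which is constant on each connected component of $\wS$.

\begin{lemma}\label{lem:translate}
Let $\Sigma$ be a connected component of $\wS$, and let $v\in N_x$ for $x\in\Sigma$. If $Q$ is a complex polynomial and $Q(\tau,z)$ vanishes on $\Sigma$, then so does $Q(\tau,z+\Pi_\tau v)$.
\end{lemma}

\begin{proof}
Send each point of $\Sigma$ to the row space of $(z,\tau,\one_g)$ in the Grassmannian of $g$-planes in $\C^{2g+1}$. Thus $(z,\tau)$ are its coordinates in a standard affine chart. Let $Y$ be the Zariski closure of the image. By the identity theorem, $Y$ is also the closure of the image of any non-empty open subset of $\Sigma$.

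The matrix $(z,\tau,\one_g)$ represents the natural map $\wV_s\to\Lie\cA_s$. Continuation along a loop based at $s$ therefore multiplies it on the right by the monodromy matrix, and on the left by an invertible matrix, which does not affect the row space. So the stabilizer of $Y$ contains the monodromy group. Being closed, it contains $G_s$, and in particular $t_v$. Since $(z,\Pi_\tau)\,t_v=(z+\Pi_\tau v,\Pi_\tau)$, the lemma follows.
\end{proof}

\section{The main estimate}

Let $\bM=\R^{2g}\times\Mat_{2g}(\R)=\Mat_{2g\times(2g+1)}(\R)$, with its standard Euclidean structure. We identify a subspace $W\subseteq\bM$ with the matrix $p_W$ of the orthogonal projection onto it. If $W$ is defined over $\Q$, its \emph{height} is the largest height of an entry of $p_W$. We write $W'$ for the image of $W$ in $\Mat_{2g}(\R)$.

\begin{definition}
Let $x=(s,\tau,z)\in\cZ$, and write $z=\Pi_\tau\beta$ with $\beta\in\R^{2g}$. A subspace $W\subseteq\bM$ is \emph{adapted} to $x$ if
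\begin{enumerate}[label=(W\arabic*)]
\item $J_\tau W=W$ and $(\beta,\one_{2g})\in W$;
\item the matrices in $W'$ commute with one another;
\item $W$ does not contain $N_x\times\{0\}$.
\end{enumerate}
For $T\geq1$, let $\cZ(T)$ be the set of $x\in\cZ$ that have an adapted subspace defined over $\Q$ and of height at most $T$.
\end{definition}

\begin{proposition}\label{prop:count}
For every $\eps>0$ there is $c(\eps)$ such that $\#\cZ(T)\leq c(\eps)T^\eps$ for all $T\geq1$.
\end{proposition}

\begin{proof}
The set $\cZ$ has finitely many connected components, each of them definable, and $N_x$ is constant on each. So the pairs $(p_W,x)$ with $W$ adapted to $x$ form a definable set. If the bound fails, Proposition \ref{prop:HP} gives a real analytic path $(W(t),x(t))$ in this set, with $W(t)$ semialgebraic and $x(t)$ non-constant. The path $x(t)$ lies in one component $\Sigma$ of $\wS$, and a holomorphic function on $\Sigma$ that vanishes along it is zero. In particular $\tau(t)$ is non-constant. We work in the fraction field of the ring of complex-valued real analytic functions on $(0,1)$, and we let $F$ be the subfield generated over $\C$ by the entries of $\tau(t)$.

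By (W1), $J_{\tau(t)}\in W'(t)$. By (W2), the square roots of $-\one_{2g}$ in $W'(t)$ are simultaneously diagonalizable, so there are at most $2^{2g}$ of them. The semialgebraic set
\[
\{(t,\tau)\in(0,1)\times\HH_g:J_\tau\in W'(t)\}
\]
thus has finite fibers over $t$, and it contains the graph of $\tau(t)$. So the real and imaginary parts of the entries of $\tau(t)$ are algebraic over $\C(t)$, and the same holds for the entries of $J=J_{\tau(t)}$. As $\tau(t)$ is non-constant, $t$ is algebraic over $F$.

The rows of $1-p_{W(t)}$ are linear forms on $\bM$ that cut out $W(t)$. By (W3), there are such a row $\phi$ and a vector $v\in N_x$ for which the function $\phi(v,0)$ is not identically zero. The form $\Lambda(y)=\phi(y)-\ii\phi(Jy)$ vanishes on $W(t)$ and satisfies $\Lambda(Jy)=\ii\Lambda(y)$. Hence there is a complex row vector $\ell(t)$ with $\Lambda(a,0)=\ell\,\Pi_\tau a$ for all $a\in\R^{2g}$. Put $\mu=-\Lambda(0,\one_{2g})$. Since $\Lambda(\beta,\one_{2g})=0$ and $\operatorname{Re}(\ell\,\Pi_\tau v)=\phi(v,0)$, we get
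\[
\ell z=\mu,\qquad \ell\,\Pi_\tau v\neq0 .
\]
The entries of $\ell$ and $\mu$ are algebraic over $\C(t)$, so they generate a finite extension $F'$ of $F$.

Let $X$ be a column of $g$ indeterminates and let $Q(X)=\mathrm{Norm}_{F'/F}(\ell X-\mu)\in F[X]$. Then $Q(z)=0$. After clearing denominators, this is a polynomial relation between $\tau$ and $z$ along the path, and hence on $\Sigma$. Lemma \ref{lem:translate} now gives $Q(z+n\Pi_\tau v)=0$ for all $n\in\Z$. But this is a polynomial in $n$ with leading coefficient $\mathrm{Norm}_{F'/F}(\ell\,\Pi_\tau v)\neq0$, a contradiction.
\end{proof}

\section{Arithmetic bounds}

In this section $s\in\cE$ and $d=[k(s):\Q]$, and all constants are independent of $s$. Put $h(s)=h([\cA_s])$, with $h$ as in (H3). The moduli map is non-constant, so this is an ample Weil height on the smooth completion of $S$.

\begin{lemma}\label{lem:heights}
Each of $h_F(\cA_s)$, $h(s)$ and $\hh(\sigma(s))$ is $\prec d$.
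\end{lemma}

\begin{proof}
The $3$-torsion of $\cA_s$ is rational over $k(s)$. So all endomorphisms of $\cA_s$, all its abelian subvarieties and all their endomorphisms are defined over $k(s)$ \cite[Theorem 2.4]{Sbg92}. Hence $\cA_s$ is $k(s)$-isogenous to a product of absolutely simple CM abelian varieties $A_j$. After dividing $A_j$ by the finite subgroup killed by the conductor of the order $\End(A_j)$, we may assume that this order is maximal. Then $h_F(\prod A_j)=\sum h_F(A_j)\prec d$ by (H5), and $h_F(\cA_s)\prec d$ by (H4). Now $h(s)\prec d$ by (H3). Finally, the comparison of canonical and Weil heights in a family \cite[Theorem A]{Sil83} gives $\hh(\sigma(s))\ll\max\{1,h(s)\}$.
\end{proof}

Let $x=(s,\tau,z)\in\cZ$ lie above $s$, with $z=\Pi_\tau\beta$. Let $B_x$ be the smallest abelian subvariety of $\cA_s^{2g+1}$ whose Lie algebra contains $(z,\omega_1,\dots,\omega_{2g})$. It corresponds to the smallest subspace $W_x\subseteq\bM$ that is defined over $\Q$ and satisfies (W1).

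\begin{lemma}\label{lem:adapted}
The subspace $W_x$ is adapted to $x$.
\end{lemma}

\begin{proof}
Let $R\subseteq\End(\cA_s)\otimes\Q\subseteq\Mat_{2g}(\Q)$ be commutative and semisimple of dimension $2g$. Then $R\otimes\R$ is its own commutant in $\Mat_{2g}(\R)$, so it contains $J_\tau$. The subspace $\R^{2g}\times(R\otimes\R)$ is thus defined over $\Q$ and satisfies (W1). It therefore contains $W_x$, which gives (W2).

Let $f$ be a non-zero endomorphism killing $\sigma(s)$. It is an integer matrix commuting with $J_\tau$, and $a=f\beta$ lies in $\Z^{2g}$. The subspace $\{(v,X)\in\bM:fv=Xa\}$ is defined over $\Q$ and satisfies (W1), so it too contains $W_x$. If (W3) failed, then $f$ would kill $N_x$, contrary to Lemma \ref{lem:kill}.
\end{proof}

\begin{lemma}\label{lem:heightW}
The height of $W_x$ is $\prec d$.
\end{lemma}

\begin{proof}
We first bound the periods. Suppose that $\tau=X+\ii Y\in\mathfrak{F}_g$. Then the entries of $X$ are bounded, $Y_{jj}\gg1$, and the quadratic form $Y$ is comparable to its diagonal part \cite[V.4]{Igu72}. So, for $1\leq j\leq g$,
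\[
\nm{\omega_{g+j}}^2=(Y^{-1})_{jj}\ll Y_{jj}^{-1}\ll1,\qquad
\nm{\omega_j}^2=(XY^{-1}X+Y)_{jj}\ll Y_{jj}\ll\nm{\omega_{g+j}}^{-2}.
\]
By (H2) and Lemma \ref{lem:heights}, all $2g$ periods have norm $\prec d$. This remains true for every $\tau\in\mathfrak{F}$, since the period basis then differs from one as above by an integer matrix from a fixed finite set. As $\beta\in[0,1)^{2g}$, we also have $\nm{z}\prec d$.

Apply (H1) to $\cA_s^{2g+1}$ with the product polarization, and to the logarithm $(z,\omega_1,\dots,\omega_{2g})$ of the point $(\sigma(s),0,\dots,0)$. With Lemma \ref{lem:heights} this gives $\deg B_x\prec d$. By \eqref{eq:covol}, the lattice $\Omega$ of integer points of $W_x$ has covolume $\prec d$ for the norm of the polarization.

The real Gram matrix of $\omega_1,\dots,\omega_{2g}$ has determinant $1$, and its entries are $\prec d$ in absolute value. So the reciprocals of its eigenvalues are $\prec d$, and the covolume $\Delta$ of $\Omega$ for the standard norm of $\bM$ is also $\prec d$. Let $C$ be an integer matrix whose columns are a basis of $\Omega$. Then $p_{W_x}=C(C^tC)^{-1}C^t$. Its entries lie in $[-1,1]$, and their denominators divide $\det(C^tC)=\Delta^2$.
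\end{proof}

\section{Proof of Theorem \ref{thm:section}}

Let $s\in\cE$ and $d=[k(s):\Q]$. The $d/[k:\Q]$ conjugates of $s$ over $k$ belong to $\cE$ and have the same degree, and each is the image of a point of $\cZ$. By Lemmas \ref{lem:adapted} and \ref{lem:heightW}, all these points lie in $\cZ(cd^c)$, with $c$ independent of $s$. Proposition \ref{prop:count} with $\eps=1/(2c)$ gives
\[
d/[k:\Q]\leq\#\cZ(cd^c)\ll d^{1/2}.
\]
So $d$ is bounded on $\cE$. By Lemma \ref{lem:heights} the height $h(s)$ is bounded as well, and $\cE$ is finite by Northcott's theorem. In view of Proposition \ref{prop:reduction}, this also proves Theorem \ref{thm:main}. \qed

\appendix
\section{Canonical heights under endomorphisms}

Let $A/\Qal$ be a non-zero abelian variety. Let $D$ be an ample symmetric divisor on $A$, with canonical height $\hh$, polarization $\Phi_D$ and Rosati involution $\dagger$.

\begin{theorem}[{\cite[Theorem 1.2]{Fer26}}]
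For $f\in\End(A)$, the eigenvalues of $f^\dagger f$ on $\Lie A$ are real. If $\alpha^-$ is the least and $\alpha^+$ the greatest of them, then $\alpha^-\hh(P)\leq\hh(fP)\leq\alpha^+\hh(P)$ for all $P\in A(\Qal)$. Neither constant can be improved.
\end{theorem}

\begin{proof}
The height $\hh$ extends to a positive definite quadratic form on $U=A(\Qal)\otimes\R$. Its bilinear form is $\langle P,Q\rangle=\frac12\hh_{\mathcal{P}}(P,\Phi_DQ)$, where $\mathcal{P}$ is the Poincar\'e bundle, and $\hh_{\mathcal{P}}(fP,\xi)=\hh_{\mathcal{P}}(P,\widehat{f}\xi)$; see \cite[Chapter 9]{BoG06}. So $f^\dagger$ is the adjoint of $f$, and $\hh(fP)=\langle P,f^\dagger fP\rangle$.

The self-adjoint operator $f^\dagger f$ satisfies a polynomial equation, so $U$ is a finite orthogonal sum of its eigenspaces. The algebra $\End(A)\otimes\Q$ acts faithfully on $A(\Qal)\otimes\Q$, because every non-zero abelian subvariety has an algebraic point of infinite order. Hence $f^\dagger f$ has the same minimal polynomial on $U$ as on $H_1(A,\Q)$. Its eigenvalues on $U$, which are real, are therefore exactly its eigenvalues on $\Lie A$. Both inequalities follow on all of $U$, with equality on the extreme eigenspaces. An eigenvector is a limit of rational combinations of finitely many points of $A(\Qal)$, so the constants are optimal.
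\end{proof}

\end{document}
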